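\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in
\advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ba}{\mathbf A}
\newcommand{\bh}{\mathbf H}
\newcommand{\bj}{\mathbf J}
\newcommand{\bk}{\mathbf K}
\newcommand{\bu}{\mathbf U}
\newcommand{\boa}{\mathbf a}
\newcommand{\bod}{\mathbf d}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

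\title[Weyl modules, matrix coefficients and Stanley--Reisner rings]
{Global Weyl modules, matrix coefficients and Stanley--Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari, Kus and Odell proved that the highest weight algebra of a global Weyl
module for a maximal parabolic subalgebra of an affine Lie algebra is, modulo
its Jacobson radical, an explicit Stanley--Reisner ring. We give a short and
uniform proof of their theorem. All the relations are read off from one
identity of generating series, which is checked on the fundamental
representations. We also give defining relations for the algebra itself and
determine exactly when its radical is zero.
\end{abstract}

\maketitle

\section{Introduction}

Global Weyl modules for the current algebra $\lie g[t]$ of a simple Lie algebra
go back to the work of Chari and Pressley \cite{CP}. The highest weight space of
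such a module is a commutative algebra $\ba_\lambda$, and it turns out to be a
polynomial ring. Chari, Kus and Odell \cite{CKO} extended the theory to the
remaining maximal parabolic subalgebras of an untwisted affine Lie algebra,
which they realized as fixed point algebras $\lie g[t]^\tau$. Their main result,
\cite[Theorem 1]{CKO}, presents $\ba_\lambda$ modulo its Jacobson radical as a
Stanley--Reisner ring, gives generators for the radical, and gives a condition
under which the radical vanishes. A survey can be found in
\cite[Section 5.5]{BCKV}, and the twisted case is studied in \cite{Lee}.

The heart of the theorem is a family of monomial relations in $\ba_\lambda$. In
\cite{CKO} they come from Garland's identity \cite{G} and a commutation formula
for a product of three divided powers. The formula is iterated along a chain of
roots, with the exponents and the powers of $t$ adjusted at each step. The
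vanishing of the radical needs a further argument, in which type $F_4$ is
inspected separately. We know of no other proof.

In this paper we prove the whole theorem without these calculations. The
algebra $\ba_\lambda$ is generated by the coefficients of certain power series
$P_i(u)$. Let $\beta$ be a simple root of the degree zero part of
$\lie g[t]^\tau$, and write its coroot as a sum $h_{i_1}+\cdots+h_{i_k}$ of
simple coroots of $\lie g$. We show that, for generic scalars $b_1,\dots,b_k$,
the product
\[
P_{i_1}(b_1u)\cdots P_{i_k}(b_ku)
\]
is the Harish-Chandra projection of $e^{\tilde x}e^{uy}$, where $\tilde x$ is a
raising operator and $y$ is a root vector of weight $-\beta$. Since a known
power of $y$ kills the highest weight vector, the product has bounded degree in
$u$. Since the $b_p$ are independent, every monomial of higher degree vanishes
separately. The identity only has to be checked on fundamental representations,
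and generic $b_p$ occur because an irreducible variety which properly contains a
hyperplane is the whole space. The argument has no case analysis, and it uses
neither Garland's identity nor the finite generation of $\ba_\lambda$.

We have kept two ideas from \cite[Section 5]{CKO}: lowering a long root by
simple reflections, and using tensor products of evaluation modules to show that
there are no further relations modulo the radical. For $k=1$ our identity is the
Cartan part of Garland's; a derivation of the latter from a product of two
exponentials in $SL_2$ is given by Lau and Mathieu \cite[Section 3.2]{LM}. The
matrix coefficients that we use are principal generalized minors in the sense of
\cite{FZ}, and similar polynomials appear as functions on slices in the affine
Grassmannian \cite{KWWY}. None of the results of these papers is assumed.

The paper is arranged as follows. Section \ref{setup} contains the definitions
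and the facts we need on evaluation modules. In Section \ref{main} we state and
prove the theorem of \cite{CKO}. Section \ref{exact} is a supplement: we show
that the monomial relations define $\ba_\lambda$ itself, a fact that we have not
found in the literature.

\section{The algebras
\texorpdfstring{$\lie g[t]^\tau$ and $\ba_\lambda$}{g[t] and A}}\label{setup}

\subsection{}
We work over $\bc$, and $\bz_+$ is the set of non--negative integers. Let
$\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite--dimensional simple Lie
algebra with roots $R$, positive roots $R^+$ and highest root $\theta$. The
simple roots, simple reflections and fundamental weights are $\alpha_i$, $s_i$
and $\omega_i$, where $i\in I=\{1,\dots,n\}$. For $\alpha\in R^+$ choose an
$\lie{sl}_2$--triple $x_\alpha^\pm\in\lie g_{\pm\alpha}$, $h_\alpha\in\lie h$,
and abbreviate $x_i^\pm=x^\pm_{\alpha_i}$, $h_i=h_{\alpha_i}$. Let $\boa_i(\eta)$
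be the coefficient of $\alpha_i$ in an element $\eta$ of the root lattice, and
let $\boa_i^\vee(\alpha)=\omega_i(h_\alpha)$ be the coefficient of $h_i$ in
$h_\alpha$. In terms of the invariant form,
\begin{equation}\label{dual}
\boa_i(\alpha)=\boa_i^\vee(\alpha)\,(\alpha,\alpha)/(\alpha_i,\alpha_i).
\end{equation}
If there is only one root length, all roots are called long.

\subsection{}
Fix $j\in I$ such that $a_j=\boa_j(\theta)\ge2$, and put $I(j)=I\setminus\{j\}$.
The algebra $\lie g[t]^\tau$ is the subalgebra of $\lie g\otimes\bc[t]$ spanned by
\[
\lie h[t]^\tau=\lie h\otimes\bc[t^{a_j}]\qquad\text{and}\qquad
\lie g_\alpha\otimes t^r,\quad \alpha\in R,\ \ r\in\bz_+,\ \
r\equiv\boa_j(\alpha)\bmod a_j.
\]
It is graded by the powers of $t$, and it inherits a triangular decomposition
$\lie n^-[t]^\tau\oplus\lie h[t]^\tau\oplus\lie n^+[t]^\tau$.

The degree zero part $\lie g_0$ is the semisimple subalgebra of $\lie g$ whose
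roots are the $\alpha\in R$ with $\boa_j(\alpha)\in\{0,\pm a_j\}$. It is classical
that $\{\alpha_i:i\in I(j)\}\cup\{-\theta\}$ is a simple system for $\lie g_0$
(see \cite[Chapter X, \S5]{H}). Let $w_\circ$ be the longest element of the group
generated by the $s_i$, $i\in I(j)$. Applying $-w_\circ$ gives the simple system
\[
\Delta_0=\{\alpha_i:i\in I(j)\}\cup\{\alpha_0\},\qquad \alpha_0=w_\circ\theta.
\]
The root $\alpha_0$ is long and $\boa_j(\alpha_0)=a_j$, so that
$\Delta_0\subset R^+$. Put $h_0=h_{\alpha_0}$, and let $P_0^+$ be the set of
$\lambda\in\lie h^*$ with $\lambda(h_\beta)\in\bz_+$ for all $\beta\in\Delta_0$.

\subsection{}\label{weyl}
Let $\bu$ and $\bh$ be the enveloping algebras of $\lie g[t]^\tau$ and
$\lie h[t]^\tau$. For $\lambda\in P_0^+$, the global Weyl module $W(\lambda)$ is
the $\bu$--module with generator $w_\lambda$ and relations
\begin{equation}\label{defrel}
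\lie n^+[t]^\tau w_\lambda=0,\qquad h_iw_\lambda=\lambda(h_i)w_\lambda\ \ (i\in I),
\qquad (x_\beta^-)^{\lambda(h_\beta)+1}w_\lambda=0\ \ (\beta\in\Delta_0).
\end{equation}
The algebra to be described is $\ba_\lambda=\bh/\Ann_\bh(w_\lambda)$. Set
\[
P_i(u)=\sum_{r\ge0}P_{i,r}u^r
=\exp\Big(-\sum_{r\ge1}\frac{h_i\otimes t^{a_jr}}{r}\,u^r\Big),\qquad i\in I.
\]
Then $P_{i,0}=1$, and $\bh$ is the polynomial algebra in the $h_i$ and the
$P_{i,r}$, $i\in I$, $r\ge1$.

Let $\pr:\bu\to\bh$ be the projection along
$\lie n^-[t]^\tau\bu+\bu\lie n^+[t]^\tau$ given by the PBW theorem. It vanishes
on elements of non--zero weight. If $v$ is a weight vector killed by
$\lie n^+[t]^\tau$ and $X\in\bu$, then $\pr(X)v$ is the component of $Xv$ which
has the same weight as $v$.

\subsection{}\label{eval}
Let $V(\omega_i)$ be the fundamental representation of $\lie g$, with highest
weight vector $v_i$. For $z\in\bc^\times$, setting $t=z$ makes it a
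$\lie g[t]^\tau$--module $\ev_z^*V(\omega_i)$. Let $\cP$ be the set of tuples
$\bpi=(\pi_i(u))_{i\in I}$ of polynomials with constant term one. Given
$\bpi\in\cP$, choose factorizations $\pi_i(u)=\prod_p(1-z_{i,p}^{a_j}u)$ with
$z_{i,p}\ne0$, and put
\[
V(\bpi)=\bigotimes_{i,p}\ev^*_{z_{i,p}}V(\omega_i),\qquad
v_\bpi=\bigotimes_{i,p}v_i.
\]
Since $h_i\otimes t^{a_jr}$ acts on $v_\bpi$ by $\sum_pz_{i,p}^{a_jr}$, we have
\begin{equation}\label{top}
\lie n^+[t]^\tau v_\bpi=0,\qquad h_iv_\bpi=(\deg\pi_i)v_\bpi,\qquad
P_i(u)v_\bpi=\pi_i(u)v_\bpi.
\end{equation}
For an operator $X$ on $V(\omega_i)$, we write $\langle X\rangle_i$ for the
coefficient of $v_i$ in the weight decomposition of $Xv_i$. We define
$\langle X\rangle_\bpi$ in the same way. Thus $\pr(X)$ acts on $v_\bpi$ by
$\langle X\rangle_\bpi$ for all $X\in\bu$.

\begin{lem}
An element of $\bh$ which kills $v_\bpi$ for all $\bpi\in\cP$ is zero.
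\end{lem}

\begin{proof}
The element is a polynomial in the $h_i$ and the $P_{i,r}$ with $r\le D$, for
some $D$. In \eqref{top} the $h_i$ can take any integer values greater than $D$
and, independently, these $P_{i,r}$ can take any complex values. So the
polynomial vanishes on a Zariski dense set.
\end{proof}

\section{The algebra \texorpdfstring{$\ba_\lambda$}{A} modulo its radical}
\label{main}

\subsection{}
Fix $\lambda\in P_0^+$ and write $\Jac(\ba_\lambda)$ for the Jacobson radical of
$\ba_\lambda$. Our goal is the following result, which is
\cite[Theorem 1]{CKO}; the relations $h_i=\lambda(h_i)$ are left implicit there.

\begin{thm}\label{thm1}
Let $\bk$ be the ideal of $\bh$ generated by the $h_i-\lambda(h_i)$, $i\in I$,
together with
\begin{gather}
P_{i,r},\qquad i\in I(j),\quad r>\lambda(h_i),\label{first}\\
P_{1,r_1}\cdots P_{n,r_n},\qquad r_i\in\bz_+,\quad
\sum_{i\in I}\boa_i^\vee(\alpha_0)r_i>\lambda(h_0).\label{second}
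\end{gather}
Then $\ba_\lambda/\Jac(\ba_\lambda)\cong\bh/\bk$. The images of the elements
\eqref{second} generate $\Jac(\ba_\lambda)$, and $\Jac(\ba_\lambda)=0$ if
$\boa_j^\vee(\alpha_0)=1$.
\end{thm}

\begin{ex}
Let $\lie g$ be of type $B_n$ and $j=n$, so that $\lie g_0$ is of type $D_n$.
Here $\alpha_0=\alpha_{n-1}+2\alpha_n$ and $h_0=h_{n-1}+h_n$. Hence $\ba_\lambda$
is reduced, and \eqref{second} amounts to $P_{n-1,r}P_{n,s}=0$ for
$r+s>\lambda(h_0)$. Garland's identity for $\alpha_0$ gives only the sums of
these monomials with $r+s$ fixed. The parameters $b_p$ introduced below serve to
separate the terms.
\end{ex}

\subsection{}\label{key}
We shall deduce the theorem from the next proposition. These relations are
obtained by the commutator calculation in \cite[Sections 5.8--5.10]{CKO} when
$\beta=\alpha_0$, and from Garland's identity otherwise.

\begin{prop}
Let $\beta\in\Delta_0$ and write $h_\beta=h_{i_1}+\cdots+h_{i_k}$, where each
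$i\in I$ occurs $\boa_i^\vee(\beta)$ times. Then
\begin{equation}\label{mono}
P_{i_1,r_1}\cdots P_{i_k,r_k}\,w_\lambda=0\qquad\text{if}\quad r_p\in\bz_+,\quad
r_1+\cdots+r_k>\lambda(h_\beta).
\end{equation}
\end{prop}

\subsection{}\label{dense}
The proof needs one lemma, which concerns only $\lie g$. Let
$N=\exp\lie n^+$ be the unipotent group with Lie algebra $\lie n^+$. For
$\beta\in R^+$, let $\cP_\beta$ be the affine space of all $\bpi\in\cP$ with
$\deg\pi_i\le\boa_i^\vee(\beta)$ for every $i$. By $\lie{sl}_2$--theory,
$(x_\beta^-)^rv_i\ne0$ exactly when $r\le\boa_i^\vee(\beta)$. So we have a
polynomial map
\[
\Phi_\beta:N\times\lie g_{-\beta}\longrightarrow\cP_\beta,\qquad
(g,y)\longmapsto\big(\langle g\,e^{uy}\rangle_i\big)_{i\in I}.
\]

\begin{lem}
If $\beta\in R^+$ is long or simple, then the image of $\Phi_\beta$ is Zariski
dense in $\cP_\beta$.
\end{lem}

\begin{proof}
We use induction on the height of $\beta$. Choose $m\in I$ with
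$(\beta,\alpha_m)>0$; then $c=\boa_m^\vee(\beta)>0$. Let $L\subset\cP_\beta$ be
the hyperplane defined by $\deg\pi_m<c$. The closure $Y$ of the image is
irreducible, so it is enough to show that $Y$ properly contains $L$.

The $N$--orbit of $(x_\beta^-)^cv_m$ spans a non--zero $\lie n^+$--submodule of
$V(\omega_m)$, and such a submodule contains $v_m$. Hence
$\langle g(x_\beta^-)^c\rangle_m\ne0$ for some $g\in N$, that is,
$Y\not\subset L$.

It remains to see that $L\subset Y$. If $\beta$ is simple, $L$ is the single
point $\Phi_\beta(1,0)$. Otherwise $\beta$ is long and different from $\alpha_m$,
so $\alpha_m(h_\beta)=1$ and $\beta+\alpha_m\notin R$. Then
$\gamma=s_m\beta=\beta-q\alpha_m$, where $q=\beta(h_m)$, is a long positive root
of smaller height. We have $h_\gamma=h_\beta-h_m$, and so $L=\cP_\gamma$. The
$\alpha_m$--string through $-\beta$ runs from $-\beta$ to $-\gamma$. Therefore
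each $y'\in\lie g_{-\gamma}$ is the limit, as $z\to\infty$, of
$y_z=z^{-q}e^{z\ad x_m^+}y$ for some $y\in\lie g_{-\beta}$. Since $N$ fixes every
$v_i$, we get for all $g\in N$ that
\[
\Phi_\beta\big(ge^{zx_m^+},z^{-q}y\big)
=\big(\langle g\,e^{uy_z}\rangle_i\big)_{i\in I}
\longrightarrow\Phi_\gamma(g,y').
\]
Thus $Y$ contains the image of $\Phi_\gamma$, which is dense in $L$ by induction.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Put $\bod=\boa_j$ if $\beta=\alpha_0$, and $\bod=\boa_j+a_j\boa_m$ if
$\beta=\alpha_m$ with $m\in I(j)$. In both cases $\bod(\beta)=a_j$, and
$x_\alpha^+\mapsto x_\alpha^+\otimes t^{\bod(\alpha)}$ defines a homomorphism
$x\mapsto\tilde x$ from $\lie n^+$ to $\lie n^+[t]^\tau$.

Suppose that $x\in\lie n^+$, $y\in\lie g_{-\beta}\subset\lie g_0$ and
$(b_1,\dots,b_k)\in\bc^k$ satisfy
\begin{equation}\label{roots}
\langle e^xe^{uy}\rangle_i=\prod_{p:\,i_p=i}(1-b_pu),\qquad i\in I.
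\end{equation}
We claim that the following identity holds in $\bh[[u]]$:
\begin{equation}\label{identity}
\pr\big(e^{\tilde x}e^{uy}\big)=P_{i_1}(b_1u)\cdots P_{i_k}(b_ku).
\end{equation}
Here the coefficient of $u^\ell$ on the left is $\pr(E_\ell\,y^\ell)/\ell!$,
where $E_\ell\in\bu$ is the component of $e^{\tilde x}$ of weight $\ell\beta$.

By Lemma \ref{eval} we only have to compare the eigenvalues of the two sides on
each $v_\bpi$. On the left the eigenvalue is
$\langle e^{\tilde x}e^{uy}\rangle_\bpi$, and exponentials act factor by factor
on a tensor product. So both eigenvalues are products over the tensor factors of
$V(\bpi)$, and it suffices to consider $\ev_z^*V(\omega_i)$. On this module
$E_\ell$ acts as $z^{a_j\ell}$ times the component of $e^x$ of weight
$\ell\beta$, because $\bod(\ell\beta)=a_j\ell$. The left hand side therefore acts
on $v_i$ by
\[
\big\langle e^xe^{z^{a_j}uy}\big\rangle_i=\prod_{p:\,i_p=i}(1-b_pz^{a_j}u).
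\]
By \eqref{top} the right hand side does the same, and the claim is proved.

Now let $\ell>\lambda(h_\beta)$. Then $y^\ell w_\lambda=0$, and hence
$\pr(E_\ell\,y^\ell)w_\lambda=0$. The coefficient of $u^\ell$ in
\eqref{identity} gives
\begin{equation}\label{sum}
\sum_{r_1+\cdots+r_k=\ell}b_1^{r_1}\cdots b_k^{r_k}\;
P_{i_1,r_1}\cdots P_{i_k,r_k}\,w_\lambda=0.
\end{equation}
The right hand sides of \eqref{roots} define a polynomial map from $\bc^k$ onto
$\cP_\beta$. The image of $\Phi_\beta$ is dense by Lemma \ref{dense}, so by
Chevalley's theorem it contains a non--empty Zariski open set. Thus
\eqref{roots} can be solved for $x$ and $y$, and \eqref{sum} holds, for all
$(b_1,\dots,b_k)$ in a non--empty Zariski open subset of $\bc^k$. It follows that
every coefficient of the polynomial \eqref{sum} is zero.\qed

\subsection{}\label{small}
The last assertion of the theorem uses the following observation.

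\begin{lem}
If $\boa_j^\vee(\alpha_0)=1$, then $\boa_i^\vee(\alpha_0)\le1$ for all $i\in I$.
\end{lem}

\begin{proof}
In an irreducible root system the sum of the simple roots is a root
\cite[Chapter VI, \S1.6]{B}. Applying this to the dual system, we find
$\gamma\in R^+$ with $h_\gamma=h_1+\cdots+h_n$. By \eqref{dual} we have
$\boa_i(\gamma)=(\gamma,\gamma)/(\alpha_i,\alpha_i)$. This is a positive integer
even when $\alpha_i$ is long, so $\gamma$ is long. As $\alpha_0$ is also long,
\eqref{dual} gives
\[
\boa_i(\alpha_0)=\boa_i^\vee(\alpha_0)\,\boa_i(\gamma),\qquad i\in I.
\]
Taking $i=j$ we get $\boa_j(\gamma)=a_j$. So $\gamma$ is a root of $\lie g_0$ in
which the simple root $\alpha_0$ has coefficient one. Hence
$\boa_i(\gamma)\ge\boa_i(\alpha_0)$ for all $i$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\bj\subset\bh$ be the preimage of $\Jac(\ba_\lambda)$. The elements
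$h_i-\lambda(h_i)$ are zero in $\ba_\lambda$, and so are the elements
\eqref{first}, by Proposition \ref{key} with $\beta=\alpha_i$. For
$(r_1,\dots,r_n)$ as in \eqref{second}, the proposition with $\beta=\alpha_0$
gives
\[
\prod_{i\in I}P_{i,r_i}^{\boa_i^\vee(\alpha_0)}=0\quad\text{in }\ba_\lambda.
\]
Hence the elements \eqref{second} are nilpotent in $\ba_\lambda$, and by Lemma
\ref{small} they are zero if $\boa_j^\vee(\alpha_0)=1$. This shows that
$\bk\subset\bj$, and all the assertions of the theorem will follow once we prove
that $\bj\subset\bk$.

Let $F\in\bj$. Subtracting an element of $\bk$, we can suppose that $F$ is a
polynomial in the $P_{i,r}$ alone. Suppose that one of its monomials is not in
$\bk$. For $i\in I$ let $m_i\ge0$ be the largest $r$ such that $P_{i,r}$ divides
this monomial. Since $P_{1,m_1}\cdots P_{n,m_n}\notin\bk$, we have
\[
m_i\le\lambda(h_i)\quad(i\in I(j)),\qquad
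\sum_{i\in I}\boa_i^\vee(\alpha_0)m_i\le\lambda(h_0).
\]
In other words $\mu=\lambda-\sum_im_i\omega_i$ lies in $P_0^+$. Let $V$ be the
irreducible $\lie g_0$--module with highest weight vector $v_\mu$ of weight
$\mu$, and let $\lie g[t]^\tau$ act on it by setting $t=0$.

Take any $\bpi\in\cP$ with $\deg\pi_i=m_i$ for all $i$. The vector
$v_\mu\otimes v_\bpi$ of the finite--dimensional module $V\otimes V(\bpi)$ has
weight $\lambda$ and is killed by $\lie n^+[t]^\tau$, so it satisfies
\eqref{defrel}. It therefore defines a character of $\ba_\lambda$ with
$P_i(u)\mapsto\pi_i(u)$, and $F$ lies in the kernel because $F\in\bj$. As $\bpi$
varies, this shows that $F$ becomes the zero polynomial when the $P_{i,r}$ with
$r>m_i$ are set equal to zero. But our monomial survives this substitution. The
contradiction proves that $F\in\bk$.\qed

\section{Defining relations for \texorpdfstring{$\ba_\lambda$}{A}}\label{exact}

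The proof of Theorem \ref{thm1} is complete and does not depend on this section.
Here we use the same evaluation modules to determine $\ba_\lambda$ before the
radical is factored out.

\subsection{}
We shall prove the following.

\begin{thm}\label{thm2}
The ideal $\Ann_\bh(w_\lambda)$ is generated by the $h_i-\lambda(h_i)$, $i\in I$,
and the monomials in \eqref{mono}, $\beta\in\Delta_0$.
\end{thm}

\begin{cor}
We have $\Jac(\ba_\lambda)=0$ if and only if $\boa_j^\vee(\alpha_0)=1$ or
$\lambda(h_0)=0$.
\end{cor}

\begin{proof}
If $\lambda(h_0)=0$, each element of \eqref{second} has a factor $P_{i,r}$ with
$r>0$ and $\boa_i^\vee(\alpha_0)>0$, and this factor is zero in $\ba_\lambda$ by
\eqref{mono}. With Theorem \ref{thm1} this gives one direction. If
$\boa_j^\vee(\alpha_0)\ge2$ and $r=\lambda(h_0)>0$, Theorem \ref{thm2} shows that
$P_{j,r}\ne0$ and $P_{j,r}^2=0$ in $\ba_\lambda$.
\end{proof}

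\begin{ex}
Let $\lie g$ be of type $D_4$ and let $j=2$ be the trivalent node, so that
$h_0=h_1+2h_2+h_3+h_4$. If $\lambda(h_0)=1$ and $\lambda(h_i)=0$ for $i\in I(j)$,
then $\ba_\lambda\cong\bc[P_{2,1}]/(P_{2,1}^2)$.
\end{ex}

\subsection{}
We first find generators for the annihilator. Let $M$ be the module with a
generator $v$ subject only to the first two sets of relations in \eqref{defrel}.
Then $W(\lambda)$ is the quotient of $M$ by the submodule generated by the
vectors $(x_\beta^-)^\ell v$, where $\beta\in\Delta_0$ and
$\ell=\lambda(h_\beta)+1$. As in a Verma module, these vectors are killed by all
$x_\gamma^+$, $\gamma\in\Delta_0$, and hence by $\lie n^+\cap\lie g_0$. The PBW
theorem now shows that $\Ann_\bh(w_\lambda)$ is generated by the
$h_i-\lambda(h_i)$ and the elements
\[
G=\pr\big(X(x_\beta^-)^\ell\big),
\]
where $X$ has weight $\ell\beta$ and is a product of root vectors
$x_\alpha^+\otimes t^r\in\lie n^+[t]^\tau$ with $r>0$. We also have
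$G=\pr\big((-\ad x_\beta^-)^\ell X\big)$. Since the elements of positive degree
span an ideal of $\lie g[t]^\tau$, it follows that $G$ is a polynomial in the
$P_{i,r}$ alone.

\subsection{Proof of Theorem \ref{thm2}}
Fix $\beta$, $\ell$ and $G$ as above, and put $c_i=\boa_i^\vee(\beta)$. For a
monomial $P$ in the $P_{i,r}$, let $\nu(P)$ be the largest value of
$r_1+\cdots+r_k$ over its divisors of the form
$P_{i_1,r_1}\cdots P_{i_k,r_k}$. In view of Proposition \ref{key}, it is enough
to show that $\nu(P)\ge\ell$ for every monomial $P$ of $G$.

Consider the $\bpi$ for which every $\pi_i$ has degree $D$, where $D$ exceeds all
the indices $r$ occurring in $G$. Set $\xi_{i,p}=z_{i,p}^{a_j}$. A polynomial $F$
in the $P_{i,r}$ acts on $v_\bpi$ by a polynomial $\overline F$ in the
$\xi_{i,p}$, and $(-1)^r\overline{P_{i,r}}$ is the $r$--th elementary symmetric
function of $\xi_{i,1},\dots,\xi_{i,D}$. Define the \emph{size} of a monomial
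$\prod\xi_{i,p}^{e_{i,p}}$ to be $\sum\min(e_{i,p},c_i)$.

Every monomial of $\overline G=\langle X(x_\beta^-)^\ell\rangle_\bpi$ has size at
least $\ell$. Indeed, $(x_\beta^-)^\ell v_\bpi$ is a linear combination of tensors
$\bigotimes(x_\beta^-)^{r_{i,p}}v_i$ with $r_{i,p}\le c_i$ and
$\sum r_{i,p}=\ell$. To bring such a tensor back to $v_\bpi$, the root vectors of
$X$ that act on the factor $(i,p)$ must have total weight $r_{i,p}\beta$. Their
total degree in $t$ is then at least $a_jr_{i,p}$. For $\beta=\alpha_0$ this holds
because a root vector of weight $\alpha$ in $X$ has degree at least
$\boa_j(\alpha)$. For $\beta\ne\alpha_0$ it holds because there are $r_{i,p}$ of
them, each of weight $\beta$ and of degree at least $a_j$. So $\xi_{i,p}$ appears
with exponent at least $r_{i,p}$, as required.

Next let $P$ be a monomial of $G$. Every monomial of $\overline P$ has size at
least $\nu(P)$, since it is divisible by a monomial of degree $\nu(P)$ in which
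each $\xi_{i,p}$ has exponent at most $c_i$. In the lexicographic order the
leading monomial of $\overline{P_{i,r}}$ is $\xi_{i,1}\cdots\xi_{i,r}$. Hence the
leading monomial of $\overline P$ determines $P$, and its size is exactly
$\nu(P)$.

Finally, let $G'$ be the sum of the terms of $G$ with $\nu(P)<\ell$. Every
monomial of $\overline{G'}=\overline G-\overline{(G-G')}$ has size at least
$\ell$. If $G'$ were non--zero, the leading monomial of $\overline{G'}$ would have
size less than $\ell$. Therefore $G'=0$.\qed

\end{document}
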